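\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{corx}[thmx]{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem*{conjecture}{Conjecture}

\newcommand{\D}{{\mathbb D}}
\newcommand{\Dir}{{\mathrm{Dir}}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\e}{\varepsilon}

\begin{document}

\title{From Steklov to Dirichlet, via Robin: the Szeg\H{o}--Chiti way}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Freitas and Laugesen proved that the disk maximizes $\lambda_2(\Omega;\alpha/L)A$ among simply-connected planar domains when $|\alpha|\leq 2\pi$. Here $\lambda_2$ is the second Robin eigenvalue, $L$ is perimeter and $A$ is area. We strengthen this inequality for $|\alpha|<2\pi$ and extend it to all $\alpha>2\pi$, by replacing $A$ with $A_*+t(\alpha)(A-A_*)$, where $A_*$ is the area of the disk having the same first Dirichlet eigenvalue as $\Omega$. The coefficient $t(\alpha)$ is explicit, and is best possible for every $\alpha\geq\alpha_0\simeq 0.504$. No coefficient works when $\alpha<-2\pi$.

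Corollaries include the Freitas--Laugesen conjecture on conformal radius normalization, a stability estimate, and the Ashbaugh--Benguria inequality for simply-connected Lipschitz domains.
\end{abstract}

\maketitle

\section{\bf Introduction}

Write $\lambda_1(\Omega;\alpha)<\lambda_2(\Omega;\alpha)\leq\cdots$ for the eigenvalues of the Robin problem
\[
-\Delta u=\lambda u \quad\text{in }\Omega,\qquad \frac{\partial u}{\partial\nu}+\alpha u=0\quad\text{on }\partial\Omega,
\]
on a bounded planar Lipschitz domain with area $A$ and perimeter $L$. Freitas and Laugesen \cite[Theorem B]{FL20} proved for simply-connected domains that
\begin{equation}\label{FL}
\lambda_2(\Omega;\alpha/L)\,A\leq\pi\lambda_2(\D;\alpha/2\pi),\qquad -2\pi\leq\alpha\leq2\pi,
\end{equation}
with equality only for disks. Their result contains Weinstock's Steklov inequality \cite{We54} at $\alpha=-2\pi$ and Szeg\H{o}'s Neumann inequality \cite{S54} at $\alpha=0$. Langford and Laugesen \cite{LL23} carried it over to curved surfaces, with the same interval in the flat case, and Laugesen \cite{L19} solved the corresponding problem for rectangles.

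Inequality \eqref{FL} fails for large $\alpha$ because of thin domains. Yet at $\alpha=\infty$ the disk is again a maximizer if one fixes the first Dirichlet eigenvalue rather than the area. That is the Payne--P\'olya--Weinberger conjecture, proved by Ashbaugh and Benguria \cite{AB92}. Robin analogues have been found recently by Tang, Wang and Zhu \cite{TWZ26}, and for convex planar domains by Gao, Wang and Zhu \cite{GWZ26}. Those papers compare the second Robin eigenvalue with the first Robin eigenvalue, for a positive parameter that is not scaled by perimeter.

We show that the bounds of Weinstock, Szeg\H{o} and Ashbaugh--Benguria all follow from one family of inequalities, valid for $\alpha\geq-2\pi$. The normalizing factor in Theorem~\ref{main} is an affine combination of $A$ and a multiple of $1/\lambda_1^\Dir$. It equals the area when $\alpha=2\pi$. For $\alpha<2\pi$ it exceeds the area on every domain other than a disk, and so \eqref{FL} is improved. For $\alpha>2\pi$ it is smaller than the area, by the least multiple of the Faber--Krahn deficit for which the disk remains maximal.

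The proof for $\alpha>2\pi$ combines two classical trial functions. One is Szeg\H{o}'s conformally transplanted eigenfunction, which has constant modulus on the boundary. The other is the Dirichlet ground state times a quotient of Bessel functions, as in \cite{AB92}, except that here the quotient is evaluated in conformal rather than Euclidean polar coordinates. The main task is to estimate integrals involving both the ground state and the Riemann map, whose level curves differ in general.

\section{\bf Notation and main results}

As in \cite{FL20}, the term \emph{Jordan--Lipschitz} refers to a bounded Lipschitz domain enclosed by a Jordan curve. Denote the positive zeros of $J_p$ and $J_p'$ by $j_{p,n}$ and $j'_{p,n}$, and abbreviate $j=j_{0,1}$. The disk with the same first Dirichlet eigenvalue as $\Omega$ has area
\[
A_*=A_*(\Omega)=\pi j^2/\lambda_1^\Dir(\Omega).
\]
The Faber--Krahn inequality says $A_*\leq A$, with equality only for disks. Let
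\[
\Lambda(\alpha)=\lambda_2(\D;\alpha/2\pi).
\]
This function increases from $\Lambda(-2\pi)=0$ through $\Lambda(2\pi)=j^2$ to $\Lambda(\infty)=j_{1,1}^2$. Define $\alpha_0\simeq0.504$ by $\Lambda(\alpha_0)=\frac58j^2$, and put
\[
t(\alpha)=\pi\Lambda'(\alpha)=\frac{\Lambda(\alpha)}{\Lambda(\alpha)-1+(\alpha/2\pi)^2}\qquad\text{when }\alpha\geq\alpha_0 .
\]
When $\alpha<\alpha_0$, put $t(\alpha)=t(\alpha_0)\simeq1.379$. Then $t(\alpha)>1$ for $\alpha<2\pi$ and $t(2\pi)=1$, and $t(\alpha)$ decreases to $0$ as $\alpha\to\infty$.

\subsection*{The second eigenvalue}

\begin{thmx}[mixed normalization $\Longrightarrow$ $\lambda_2$ maximal for disk]\label{main}
Let $\alpha\geq-2\pi$. Every Jordan--Lipschitz domain satisfies
\begin{equation}\label{mainineq}
\lambda_2(\Omega;\alpha/L)\,\big(A_*+t(\alpha)(A-A_*)\big)\leq\pi\Lambda(\alpha),
\end{equation}
with equality precisely when $\Omega$ is a disk.
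\end{thmx}

Behind this theorem lies a nonlinear inequality. Under the normalization by $A_*$, the excess area $A-A_*$ allows an increase in the Robin parameter.

\begin{thmx}[Sharp bound for given $A$ and $A_*$]\label{shift}
Let $\alpha\geq\alpha_0$. Every Jordan--Lipschitz domain satisfies
\begin{equation}\label{shiftineq}
\lambda_2(\Omega;\widehat\alpha/L)\,A_*\leq\pi\Lambda(\alpha),\qquad\text{where}\quad\widehat\alpha=\alpha+\pi\Lambda(\alpha)\Big(\frac{A}{A_*}-1\Big),
\end{equation}
with equality precisely when $\Omega$ is a disk.
\end{thmx}

\begin{thmx}[Optimality]\label{sharp}
In the class of Jordan--Lipschitz domains:
\begin{enumerate}
\item[(i)] For each $\alpha>0$ and $\varrho>1$ there is a sequence of domains with $A/A_*\to\varrho$ and $\liminf\lambda_2(\Omega;\widehat\alpha/L)A_*\geq\pi\Lambda(\alpha)$.
\item[(ii)] For each $\alpha>0$, inequality \eqref{mainineq} fails if $t(\alpha)$ is replaced by a number greater than $\pi\Lambda'(\alpha)$.
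\item[(iii)] For each $\alpha<-2\pi$, inequality \eqref{mainineq} fails whatever real number is used for $t(\alpha)$.
\end{enumerate}
\end{thmx}

Thus when $\alpha\geq\alpha_0$, the coefficient in Theorem~\ref{main} is optimal and Theorem~\ref{shift} is asymptotically sharp at every value of $A/A_*$. The range of $\alpha$ in Theorem~\ref{main} is optimal too.

\subsection*{Other normalizations}

\begin{corx}[Dirichlet or conformal radius normalization $\Longrightarrow$ $\lambda_2$ maximal for disk]\label{radius}
Let $\alpha\geq-2\pi$, and let $f$ map $\D$ conformally onto a Jordan--Lipschitz domain $\Omega$. Then
\[
\frac{\lambda_2(\Omega;\alpha/L)}{\lambda_1^\Dir(\Omega)}\leq\frac{\Lambda(\alpha)}{j^2}
\qquad\text{and}\qquad
\lambda_2(\Omega;\alpha/L)\,|f'(0)|^2\leq\Lambda(\alpha).
\]
Both are equalities when $f$ is linear, and both are strict when $\Omega$ is not a disk.
\end{corx}

The second inequality was conjectured for all $\alpha>0$ in \cite[Section 3]{FL20}. Letting $\alpha\to\infty$ in the first gives $\lambda_2^\Dir/\lambda_1^\Dir\leq j_{1,1}^2/j^2$, which is the Ashbaugh--Benguria theorem for this class of domains.

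Theorem~\ref{main} also makes \eqref{FL} quantitative. Let $\mathcal A(\Omega)$ be the Fraenkel asymmetry, that is, the minimum of $|\Omega\triangle D|/A$ over disks $D$ of area $A$.

\begin{corx}[Stability]\label{stability}
There is an absolute constant $c>0$ such that
\[
\lambda_2(\Omega;\alpha/L)\,A\leq\pi\Lambda(\alpha)\big(1-c\,(t(\alpha)-1)\mathcal A(\Omega)^2\big)
\]
for every Jordan--Lipschitz domain and every $\alpha\in(-2\pi,2\pi)$.
\end{corx}

\section{\bf Open problems and conjectures}

We have not determined the best coefficient in \eqref{mainineq} for $-2\pi<\alpha<\alpha_0$. When $0<\alpha<\alpha_0$, Theorems~\ref{main} and~\ref{sharp} place it between $t(\alpha_0)\simeq1.379$ and $\pi\Lambda'(0)\simeq1.418$.

\begin{conjecture}
Inequality \eqref{mainineq} holds with coefficient $\pi\Lambda'(\alpha)$ for every $\alpha\geq0$.
\end{conjecture}

A further idea would be needed, because the moment inequality \eqref{moment} below is false at $\alpha=0$. One may also ask whether the first inequality in Corollary~\ref{radius} holds for multiply-connected domains when $\alpha>0$, as it does in the Dirichlet limit.

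\section{\bf Bessel functions and the spectrum of the disk}\label{disk}

The words \emph{increasing} and \emph{decreasing} are meant in the weak sense. We use standard facts about Bessel functions \cite{W44}, and the numerical bounds
\[
5.78<j^2<5.79,\qquad (j'_{1,1})^2<3.39,\qquad 2j^2<j_{1,1}^2<3j^2 .
\]
Let $s_0=\frac58j^2>3.61$. For $0<s<j_{1,1}^2$, define
\[
g_s(r)=\frac{J_1(\sqrt s\,r)}{J_1(\sqrt s)},\qquad b(s)=-g_s'(1),\qquad m(s)=\frac1\pi\int_\D g_s^2 .
\]
Then $\cL g_s=sg_s$, where $\cL g=-g''-g'/r+g/r^2$. The function $g_se^{i\theta}$ is a second eigenfunction of $\D$ with Robin parameter $b(s)$; see \cite[Section 5]{FL20}. Hence $s=\Lambda(\alpha)$ is equivalent to $\alpha=2\pi b(s)$, and
\begin{equation}\label{diskenergy}
\int_\D|\nabla(g_se^{i\theta})|^2=\pi s\,m(s)-2\pi b(s).
\end{equation}
The product formula for $J_1$ gives
\begin{equation}\label{series}
b(s)=-1+\sum_n\frac{2s}{j_{1,n}^2-s}=-1+\frac s4+\frac{s^2}{96}+\frac{s^3}{1536}+\frac{s^4}{23040}+\cdots,
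\end{equation}
where all further coefficients are positive. In particular $b$ is strictly increasing and strictly convex. Also $rg_s'/g_s=-b(sr^2)$, and so Bessel's equation becomes $2sb'=b^2+s-1$. By integrating the identities
\[
\big(r^2g_s'^2+(sr^2-1)g_s^2\big)'=2srg_s^2,\qquad\big(r^2(rg_s'-g_s)^2+sr^4g_s^2\big)'=6sr^3g_s^2,
\]
we obtain
\begin{equation}\label{moments}
m=\frac{b^2+s-1}{s}=2b',\qquad\frac1\pi\int_\D r^2g_s^2=\frac{(1+b)^2+s}{3s}.
\end{equation}
Thus $\pi\Lambda'(\alpha)=1/m(\Lambda(\alpha))$.

Next put
\[
\zeta(r)=J_0(jr),\qquad a(r)=g_{j^2}(r),\qquad\kappa=jJ_1(j).
\]
Then $\zeta'=-\kappa a$ and $(ra)'=j^2r\zeta/\kappa$. Consequently $b(j^2)=m(j^2)=1$, and
\begin{equation}\label{ratio}
\frac{(ra)'}{a}=\frac{j^2}{\kappa}\,\frac{r\zeta}{a}=1-b(j^2r^2)\quad\text{is positive and decreasing on }(0,1).
\end{equation}
We also need the standard integrals
\begin{equation}\label{integrals}
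\int_0^1a\,r^2\,dr=\frac2{j^2},\qquad\int_\D r^2\zeta^2=\frac13\Big(1-\frac2{j^2}\Big)\int_\D\zeta^2 .
\end{equation}

The next lemma concerns the quotient that will multiply the Dirichlet ground state. The idea of comparing zeros in a product expansion comes from the treatment of $J_1(j_{1,1}r)/J_0(jr)$ by Ashbaugh and Benguria \cite{AB92}.

\begin{lemma}[Shape of the quotient]\label{shape}
Let $j^2<s<j_{1,1}^2$, and define
\[
q=\frac{g_s-a}{\zeta},\qquad h=\frac qr-q'.
\]
Then $q/r$ is an analytic function of $r^2$ on $[0,1]$. On that interval $q/r$ and $q'$ are positive and decreasing, while $h$ is nonnegative and increasing. Further,
\begin{equation}\label{endpoint}
\kappa q(1)=b(s)-1,\qquad2\kappa q'(1)=s-j^2 .
\end{equation}
\end{lemma}

\begin{proof}
Analyticity holds because $g_s-a$ vanishes at the simple zero $r=1$ of $\zeta$. Applying $d/dr$ and $\cL$ to $\zeta q=g_s-a$ at $r=1$ gives \eqref{endpoint}.

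Let $k=\sqrt s$ and $P(x)=xJ_1(x)$, so that $P'=xJ_0$ and $P''-P'/x+P=0$. Note $0<P(k)<P(j)$. We locate the zeros of the even entire function
\[
Z(r)=r\big(g_s(r)-a(r)\big)=\frac{P(kr)}{P(k)}-\frac{P(jr)}{P(j)} .
\]
Since $(P^2+P'^2)'=2P'^2/x\geq0$, we have $|P(x)|\leq|P(j_{0,n})|$ for $0\leq x\leq j_{0,n}$. Hence $Z(j_{0,n}/k)$ has the sign of $P(j_{0,n})$, namely $(-1)^{n-1}$. Therefore $Z$ has a zero $x_n\in(j_{0,n}/k,\,j_{0,n+1}/k)$ for each $n$, and we may take $x_1=1$.

To count the zeros, consider the square with vertices $(\pm1\pm i)j_{0,N}/k$. On its boundary, Hankel's asymptotic formula and $j_{0,N}=(N-\frac14)\pi+o(1)$ give
\begin{align*}
|P(kr)|&=(1+o(1))\sqrt{2k|r|/\pi}\,\cosh(k\operatorname{Im}r),\\
|P(jr)|&\leq(1+o(1))\sqrt{2j|r|/\pi}\,\cosh(j\operatorname{Im}r),
\end{align*}
as $N\to\infty$. By Rouch\'e's theorem, $Z$ has as many zeros in the square as $P(kr)$ does, namely $2N$. These are accounted for by a double zero at the origin and by $\pm x_1,\dots,\pm x_{N-1}$. Hadamard's theorem in the variable $r^2$ now yields
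\begin{equation}\label{product}
\frac{q(r)}r=C\prod_{n\geq2}\frac{1-r^2/x_n^2}{1-r^2/r_n^2},\qquad r_n=\frac{j_{0,n}}j,
\end{equation}
where $C>0$ because $q(1)>0$.

We claim $x_n\leq r_n$ for $n\geq2$. This is clear if $r_n\geq j_{0,n+1}/k$, so assume $k/j<j_{0,n+1}/j_{0,n}$. The function $y_n(x)=P(j_{0,n}x)/P(j_{0,n})$ satisfies
\[
(y_n'/x)'+j_{0,n}^2\,y_n/x=0,\qquad y_n(1)=1,\quad y_n'(1)=0 .
\]
On $[1,k/j]$ the function $y_n$ is decreasing and $y_1$ is positive. Sturm comparison gives $y_n\leq y_1$ as long as $y_n$ remains positive, and hence on the whole interval. Therefore
\[
(-1)^{n-1}Z(r_n)=\frac{|P(j_{0,n})|}{P(j)}\Big(\frac{y_n(k/j)}{y_1(k/j)}-1\Big)\leq0,
\]
which proves the claim.

By \eqref{product} and the claim, the function
\[
H=\frac{h}{q/r}=-r\frac{d}{dr}\log\frac qr=2\sum_{l\geq1}r^{2l}\sum_{n\geq2}\big(x_n^{-2l}-r_n^{-2l}\big)
\]
has nonnegative coefficients. Thus $H\geq0$ and $rH'\geq2H$. Also $H\leq H(1)<1$, since $q'(1)>0$. It follows that $q/r$ decreases, $q'=(q/r)(1-H)>0$, $h\geq0$, and $rh'=(q/r)(rH'-H^2)\geq0$. Finally $q''=-h'-h/r\leq0$.
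\end{proof}

\section{\bf Trial functions and center of mass}\label{trial}

From here through Section~\ref{proofAB}, $\Omega$ is a Jordan--Lipschitz domain, rescaled so that
\[
A_*=\pi,\qquad\text{that is,}\qquad\lambda_1^\Dir(\Omega)=j^2 .
\]
Let $u>0$ be its Dirichlet ground state, normalized by $\int_\Omega u^2=\int_\D\zeta^2$. Given a conformal map $f$ of $\D$ onto $\Omega$, put
\[
\rho=|f'|^2,\qquad v=u\circ f .
\]
Then $v\in H_0^1(\D)\cap C(\overline\D)$ and $-\Delta v=j^2\rho v$. Our complex-valued trial function, written on the disk, is
\[
U_s=\begin{cases}g_s(r)\,e^{i\theta}&\text{if }0<s\leq j^2,\\ \big(a(r)+q(r)v\big)e^{i\theta}&\text{if }j^2<s<j_{1,1}^2,\end{cases}
\]
with $q$ as in Lemma~\ref{shape}. When $\Omega=\D$ and $f$ is the identity, one has $v=\zeta$ and so $U_s=g_se^{i\theta}$ in both cases.

The following lemma adapts the argument of Szeg\H{o} \cite{S54} and Hersch \cite{H70}, in the form used in \cite[Section 6]{FL20}.

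\begin{lemma}[Center of mass]\label{center}
For each real $\alpha$ and each $s\in(0,j_{1,1}^2)$, the map $f$ can be chosen so that
\begin{equation}\label{rayleigh}
\lambda_2(\Omega;\alpha/L)\int_\D|U_s|^2\rho\leq\int_\D|\nabla U_s|^2+\alpha .
\end{equation}
\end{lemma}

\begin{proof}
Write $U_s=G_0+vG_1$, where $G_0$ and $G_1$ are smooth on $\overline\D$ and do not depend on $f$. On the unit circle, $G_0(z)=z$ and $G_1(z)=cz$ with $c\geq0$. Fix a conformal map $\phi:\Omega\to\D$, and for $w\in\overline\D$ let
\[
\phi_w=\frac{\phi+w}{1+\overline w\phi},\qquad V_w=G_0\circ\phi_w+u\,(G_1\circ\phi_w).
\]
Let $u_1>0$ be the first Robin eigenfunction of $\Omega$ with parameter $\alpha/L$. By dominated convergence, $\int_\Omega V_wu_1$ is continuous in $w\in\overline\D$. When $|w|=1$ we have $\phi_w\equiv w$, and so the integral is a positive multiple of $w$. Brouwer's theorem therefore gives a point $w\in\D$ at which it vanishes.

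Take $f=\phi_w^{-1}$. The real and imaginary parts of $V_w=U_s\circ f^{-1}$ lie in $H^1(\Omega)\cap C(\overline\Omega)$ and are orthogonal to $u_1$. Add their two Rayleigh inequalities. The boundary terms sum to $\alpha$ because $|V_w|=1$ on $\partial\Omega$, and conformal invariance of the Dirichlet integral gives \eqref{rayleigh}.
\end{proof}

\section{\bf Comparison with the disk}\label{comparison}

The three lemmas in this section hold for every choice of $f$. The first sharpens the mean value argument of \cite[Section 7]{FL20} by bringing in the Dirichlet eigenvalue.

\begin{lemma}[Radial weights]\label{radial}
\ 
\begin{enumerate}
\item[(i)] Suppose $\psi\in C^1[0,1]$ has $\psi(1)=0$ and $\int_\D\psi\geq0$. If $-\psi'/(\zeta a)$ is decreasing on $(0,1)$ then $\int_\D\psi\rho\leq\int_\D\psi$.
\item[(ii)] If $s_0\leq s\leq j^2$ and $\Omega$ is not a disk, then $\int_\D(1-g_s^2)\rho<\pi(1-m(s))$.
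\end{enumerate}
\end{lemma}

\begin{proof}
In part (ii) put $\psi=1-g_s^2$, noting that $\psi(1)=0$ and $\int_\D\psi=\pi(1-m)\geq0$. In both parts, let
\[
K=-\frac{\psi'}{\zeta a},\qquad d\eta=\pi r^2\zeta a\,dr,
\]
and let $M(r)$ be the mean of $\rho$ over the disk of radius $r$. If $f=\sum c_nz^n$ then $M=\sum n|c_n|^2r^{2n-2}$. Thus $M$ is a bounded, increasing, convex function of $r^2$, and it increases strictly unless $f$ is linear. Integration by parts gives
\begin{equation}\label{parts}
\int_\D\psi\rho=\int_0^1KM\,d\eta,\qquad\int_\D\psi=\int_0^1K\,d\eta,\qquad2\int_\D r^2\psi=\int_0^1Kr^2\,d\eta .
\end{equation}
In particular, the mean $\overline K$ of $K$ with respect to $\eta$ is nonnegative.

Using $\zeta\circ f^{-1}$ as a trial function for $\lambda_1^\Dir(\Omega)=j^2$ shows that $\int_\D\zeta^2\rho\leq\int_\D\zeta^2$. Formulas \eqref{parts} apply to $\zeta^2$, with the constant $2\kappa$ in place of $K$. Hence $\int(M-1)\,d\eta\leq0$, and so
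\begin{equation}\label{covariance}
\int_\D\psi\rho-\int_\D\psi\leq\int_0^1(K-\overline K)M\,d\eta .
\end{equation}
Part (i) now follows from Chebyshev's integral inequality.

In part (ii) we have $K=2g_sg_s'/(\zeta a)$. This function is positive for $r<j_{1,1}'/\sqrt s$ and nonpositive on the rest of $(0,1)$. Where it is positive, the product formulas for $J_0,J_1,J_1'$ give
\[
\log K=\text{const.}-\sum_{l\geq1}\frac{X_l-Y_l}{l}\,r^{2l},
\]
where
\[
X_l=s^l\sum_n\big(j_{1,n}^{-2l}+(j_{1,n}')^{-2l}\big),\qquad Y_l=j^{2l}\sum_n\big(j_{0,n}^{-2l}+j_{1,n}^{-2l}\big).
\]
The Taylor coefficients of the three Bessel functions yield
\[
X_2=\Big(\frac1{192}+\frac{17}{192}\Big)s^2,\quad Y_2=\Big(\frac1{32}+\frac1{192}\Big)j^4,\quad Y_3=\Big(\frac1{192}+\frac1{3072}\Big)j^6 .
\]
Thus $X_2>Y_2$, because $18(5/8)^2>7$. For $l\geq3$ we have
\[
X_l>(3.61/3.39)^3>1.2>Y_3\geq Y_l .
\]
So $\log K$ is a concave function of $r^2$, and $\{K>\overline K\}$ is a nonempty interval. Let $\ell$ be the affine function of $r^2$ that agrees with $M$ at its endpoints. Convexity of $M$ gives $(K-\overline K)(M-\ell)\leq0$ everywhere. Since $\ell$ has positive slope, the right side of \eqref{covariance} is negative provided
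\begin{equation}\label{moment}
\int_0^1(K-\overline K)r^2\,d\eta<0 .
\end{equation}
By \eqref{parts}, \eqref{integrals} and \eqref{moments}, this integral equals
\[
2\int_\D r^2\psi-\frac23\Big(1-\frac2{j^2}\Big)\int_\D\psi=\frac{\pi}{3s}\Big(s-4-4b+\frac4{j^2}(1-b^2)\Big).
\]
Because $s>3.61$, the series \eqref{series} shows
\[
4+4b-s>\frac{s^2}{24}+\frac{s^3}{384}+\frac{s^4}{5760}>0.694>\frac4{j^2},
\]
which proves \eqref{moment}.
\end{proof}

Say a function of one variable has \emph{type $(+,-)$} if it is nonnegative up to some point and nonpositive afterward. Let
\[
\mu(\tau)=|\{x\in\Omega:u>\tau\}|,\qquad\mu_0(\tau)=|\{z\in\D:\zeta>\tau\}|.
\]
We use Chiti's comparison theorem \cite{C82}, \cite[Appendix A]{AB92}. For Dirichlet ground states $u$ and $\zeta$ with equal eigenvalues and equal $L^2$-norms, it provides a number $\tau_1\in(0,1)$ such that
\begin{equation}\label{chiti}
\mu\geq\mu_0\quad\text{on }(0,\tau_1),\qquad\mu\leq\mu_0\quad\text{on }(\tau_1,\infty).
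\end{equation}
In particular $u\leq1$.

\begin{lemma}[Mixed weights]\label{mixed}
Let $p\in\{1,2\}$ and $\chi\in C^1[0,1]$. If the functions $\chi$, $\zeta^{p-2}\chi$ and $-\zeta^{p-1}\chi'/a$ are all decreasing on $(0,1)$, then
\[
\int_\D v^p\chi\rho\leq\int_\D\zeta^p\chi .
\]
\end{lemma}

\begin{proof}
Let $R_0:[0,1]\to[0,1]$ be the inverse function of $\zeta$, and define
\[
\Phi(\tau)=\int_0^\tau px^{p-1}\chi(R_0(x))\,dx,\qquad\psi=\zeta^p\chi-\Phi(\zeta).
\]
For fixed $r$, the function $\tau^p\chi(r)-\Phi(\tau)$ has derivative $p\tau^{p-1}\big(\chi(r)-\chi(R_0(\tau))\big)$. It is therefore maximal at $\tau=\zeta(r)$, and so
\begin{equation}\label{split}
v^p\chi(r)\leq\Phi(v)+\psi(r).
\end{equation}
This inequality separates the ground state from the conformal coordinate.

Since $\psi(1)=0$ and $\psi'=\zeta^p\chi'\leq0$, Lemma~\ref{radial}(i) gives $\int_\D\psi\rho\leq\int_\D\psi$. Next, $\Phi'(\tau)/\tau$ is increasing by hypothesis, and $\int_0^1\tau(\mu-\mu_0)\,d\tau=0$ by the normalization of $u$. Hence \eqref{chiti} implies
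\[
\int_\D\Phi(v)\rho-\int_\D\Phi(\zeta)=\int_0^1\Big(\frac{\Phi'(\tau)}\tau-\frac{\Phi'(\tau_1)}{\tau_1}\Big)\tau(\mu-\mu_0)\,d\tau\leq0 .
\]
Integrating \eqref{split} against $\rho$ completes the proof.
\end{proof}

The last lemma treats integrals without the weight $\rho$.

\begin{lemma}[Transplanted ground state]\label{unweighted}
\ 
\begin{enumerate}
\item[(i)] If $W(r)$ is bounded, nonnegative and decreasing, then $\int_\D Wv^2\leq\int_\D W\zeta^2$.
\item[(ii)] $\int_\D(v^2-\frac12v\zeta)\leq\frac12\int_\D\zeta^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $T=\max u$, and consider the flux
\[
F(\tau)=j^2\int_{\{u>\tau\}}u=j^2\Big(\tau\mu(\tau)+\int_\tau^\infty\mu\Big),
\]
which equals $\int_{\{u=\tau\}}|\nabla u|\,ds$ at regular values. Define $F_0$ similarly from $\zeta$. The critical set of the analytic function $u$ has measure zero, and so $\mu$ and $F$ are absolutely continuous. The coarea formula and the Cauchy--Schwarz and isoperimetric inequalities give
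\begin{equation}\label{isoperimetric}
F'=j^2\tau\mu',\qquad-\mu'F\geq4\pi\mu\qquad\text{a.e.\ on }(0,T),
\end{equation}
with equality for $\mu_0$ and $F_0$.

By \eqref{chiti} we have $F\leq F_0$ beyond $\tau_1$. On any subinterval of $(0,\tau_1)$ where $F<F_0$, we have $-\mu'\geq4\pi\mu/F\geq4\pi\mu_0/F_0=-\mu_0'$, and so $F-F_0$ is decreasing there. Thus $F-F_0$ has type $(+,-)$. Define
\[
R(\tau)=\exp\Big(-2\pi\int_0^\tau\frac{dx}{F(x)}\Big)\quad\text{for }\tau<T,\qquad R(\tau)=0\quad\text{for }\tau\geq T .
\]
The same formula with $F_0$ produces the inverse function $R_0$ of $\zeta$. Since $\log(R/R_0)$ starts at zero, increases and then decreases, the difference $R-R_0$ has type $(+,-)$.

Let $\widetilde v$ be the radial function on $\D$ with superlevel sets $\{\widetilde v>\tau\}=\{r<R(\tau)\}$. By the last paragraph, there is $r_*\in[0,1]$ such that $\widetilde v\leq\zeta$ for $r<r_*$ and $\widetilde v\geq\zeta$ for $r>r_*$. Further, $\widetilde v$ vanishes on the unit circle and
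\[
\int_\D|\nabla\widetilde v|^2=\int_0^T\frac{2\pi R}{|R'|}\,d\tau=\int_0^TF\,d\tau=j^2\int_\Omega u^2=j^2\int_\D\zeta^2 .
\]
The Poincar\'e inequality on $\D$ therefore gives $\int_\D\widetilde v^2\leq\int_\D\zeta^2$.

Flux is conformally invariant, and so the inequality in \eqref{isoperimetric} holds also for the distribution function of $v$ on $\D$, with the same $F$. Integrating it yields $|\{v>\tau\}|\leq\pi R(\tau)^2$, as in Carleman's inequality for ring domains \cite{C18}. Thus the symmetric decreasing rearrangement of $v$ is at most $\widetilde v$. By the Hardy--Littlewood inequality,
\[
\int_\D W(v^2-\zeta^2)\leq\int_\D W(\widetilde v^2-\zeta^2)\leq W(r_*)\int_\D(\widetilde v^2-\zeta^2)\leq0 .
\]

(ii) Decompose $v=c\zeta+v^\perp$ orthogonally in $L^2(\D)$, where $c\geq0$. The second Dirichlet eigenvalue of $\D$ exceeds $2j^2$, and so
\[
j^2\|\zeta\|^2=\|\nabla v\|^2\geq j^2c^2\|\zeta\|^2+2j^2\|v^\perp\|^2 .
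\]
Hence $c\leq1$ and $\|v^\perp\|^2\leq\frac12(1-c^2)\|\zeta\|^2$. The integral in (ii) is then at most $\frac12(1+c^2-c)\|\zeta\|^2\leq\frac12\|\zeta\|^2$.
\end{proof}

\section{\bf The energy estimate}

\begin{proposition}\label{energy}
If $s_0\leq s<j_{1,1}^2$ and $\Omega$ is not a disk, then for every choice of $f$,
\begin{equation}\label{energyineq}
\int_\D|\nabla U_s|^2+s\int_\D(1-|U_s|^2)\rho<\pi s-2\pi b(s).
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{diskenergy}, the right side is the value taken by the left side when $\rho=1$ and $v=\zeta$.

\subsection*{Case (i). $s\leq j^2$} Here \eqref{energyineq} is Lemma~\ref{radial}(ii).

\subsection*{Case (ii). $s>j^2$} Put $\e=s-j^2$, $q_1=q(1)$ and $W=q'^2+q^2/r^2$. Test the equation $-\Delta(ae^{i\theta})=j^2ae^{i\theta}$ against $vqe^{-i\theta}$, and the equation $-\Delta v=j^2\rho v$ against $vq^2$. This gives
\[
\int_\D|\nabla U_s|^2=\int_\D|\nabla(ae^{i\theta})|^2+2j^2\int_\D aqv+\int_\D Wv^2+j^2\int_\D q^2v^2\rho .
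\]
Let $\xi$ be the radial solution of $-\Delta\xi=aq$ with $\xi(1)=0$. Green's formula shows that $\int_\D aqv=j^2\int_\D v\xi\rho$ and $\int_\D v\zeta=\int_\D v\zeta\rho$. Define
\[
\chi=2j^4\xi-2s\,aq+\tfrac12q_1^2\zeta .
\]
Then the left side of \eqref{energyineq} equals the constant $\int_\D|\nabla(ae^{i\theta})|^2$ plus
\begin{multline*}
s\int_\D(1-a^2)\rho+\int_\D(W-q_1^2)v^2+q_1^2\int_\D\big(v^2-\tfrac12v\zeta\big)\\
+\e\int_\D v^2(-q^2)\rho+\int_\D v\chi\rho .
\end{multline*}
We show that each of these five terms is at most its value for $\rho=1$, $v=\zeta$.

The first term is strictly smaller, by Lemma~\ref{radial}(ii) with $s=j^2$. The second and third are covered by Lemma~\ref{unweighted}, since Lemma~\ref{shape} shows that $W$ is decreasing and $W(1)\geq q_1^2$. For the fourth, apply Lemma~\ref{mixed} with $p=2$ to the decreasing function $-q^2$. The remaining hypothesis holds because
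\[
\frac{\zeta(q^2)'}{a}=2\cdot\frac{r\zeta}a\cdot\frac qr\cdot q'
\]
is a product of positive decreasing functions, by \eqref{ratio} and Lemma~\ref{shape}.

For the fifth term we apply Lemma~\ref{mixed} with $p=1$. It suffices to prove that
\[
K=-\chi'/a\quad\text{is decreasing and}\quad K(1)\geq0 .
\]
Indeed, $\chi$ is then decreasing. Moreover $d\chi/d\zeta=K/\kappa$, so that $\chi$ is a convex function of $\zeta$, with the negative value $-2sq_1$ at $\zeta=0$. Hence $\chi/\zeta$ increases with $\zeta$, and so decreases with $r$.

Differentiating $\chi$ gives
\begin{equation}\label{chiprime}
-\chi'=2s(aq)'+\frac{2j^4}r\int_0^raq\,x\,dx+\frac\kappa2q_1^2a .
\end{equation}
Since $j^2a=\cL a$, integration by parts shows
\[
j^2\int_0^raq\,x\,dx=r(aq'-a'q)+\int_0^ra\,(\cL q)\,x\,dx .
\]
Therefore
\[
K=2\e\frac{(aq)'}a+2j^2Y+\frac\kappa2q_1^2,\qquad\text{where}\quad Y=2q'+\frac1{ra}\int_0^ra\,(\cL q)\,x\,dx .
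\]
The function
\[
\frac{(aq)'}a=\frac{(ra)'}a\cdot\frac qr-h
\]
is decreasing, by \eqref{ratio} and Lemma~\ref{shape}. Also $q''=-h'-h/r$ and $\cL q=h'+2h/r\geq0$. Because $ra$ is increasing, it follows that
\[
Y'\leq2q''+\cL q=-h'\leq0 .
\]
Thus $K$ is decreasing.

Finally, $q\geq q_1r$, and so $\int_0^1aq\,x\,dx\geq2q_1/j^2$ by \eqref{integrals}. Write $y=\kappa q_1>0$. From \eqref{chiprime} and \eqref{endpoint},
\[
\kappa K(1)\geq s\e-2(s-2j^2)y+\tfrac12y^2\geq s\e-2(s-2j^2)_+^2 .
\]
The last expression is positive, since $s<3j^2$ implies $2(s-2j^2)<\e$.
\end{proof}

\section{\bf Proof of Theorems~\ref{main} and~\ref{shift}}\label{proofAB}

Both inequalities are scale invariant, and both are equalities for disks. So assume $A_*=\pi$ and that $\Omega$ is not a disk.

Let $s_0\leq s<j_{1,1}^2$ and $\widehat\alpha=2\pi b(s)+s(A-\pi)$. Since $\int_\D\rho=A$, Proposition~\ref{energy} says that $\int_\D|\nabla U_s|^2+\widehat\alpha<s\int_\D|U_s|^2\rho$ for every $f$. Lemma~\ref{center} then gives
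\begin{equation}\label{key}
\lambda_2\Big(\Omega;\frac{2\pi b(s)+s(A-\pi)}L\Big)<s .
\end{equation}
Choosing $s=\Lambda(\alpha)$ proves Theorem~\ref{shift}.

For Theorem~\ref{main}, write $\lambda_2=\lambda_2(\Omega;\alpha/L)$, $\Lambda=\Lambda(\alpha)$ and $t=t(\alpha)$. At $\alpha=-2\pi$ the assertion is that $\lambda_2<0$, which is part of \cite[Theorem B]{FL20}. Thus we may suppose $\alpha>-2\pi$. Then $\Lambda>0$, and so we may also suppose $\lambda_2>0$.

\subsection*{Case (i). $\alpha\leq2\pi$} Let $\sigma=\max(\Lambda,s_0)$, so that $t=1/m(\sigma)$. The ratio $g_\Lambda/g_\sigma$ is increasing, because $rg_s'/g_s=-b(sr^2)$. Hence $g_\sigma^2/m(\sigma)-g_\Lambda^2/m(\Lambda)$ has type $(+,-)$, and its integral over $\D$ is zero. The circular means of $\rho$ increase with $r$, and therefore
\[
\frac1{m(\Lambda)}\int_\D g_\Lambda^2\rho\geq\frac1{m(\sigma)}\int_\D g_\sigma^2\rho>\frac{A-\pi(1-m(\sigma))}{m(\sigma)}=\pi+t(A-\pi),
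\]
where the strict inequality is Lemma~\ref{radial}(ii). Lemma~\ref{center} and \eqref{diskenergy} give $\lambda_2\int_\D g_\Lambda^2\rho\leq\pi\Lambda\,m(\Lambda)$ for a suitable $f$. Together these prove \eqref{mainineq} with strict inequality.

\subsection*{Case (ii). $\alpha>2\pi$} Let $m=m(\Lambda)=1/t>1$ and $s=\pi\Lambda/(\pi+t(A-\pi))$. We must show $\lambda_2<s$. The definition of $s$ can be written
\[
s(A-\pi)=\pi m(\Lambda-s).
\]
Convexity of $b$ and the relation $m=2b'(\Lambda)$ imply
\begin{equation}\label{tangent}
\alpha\leq2\pi b(x)+\pi m(\Lambda-x),\qquad0<x<j_{1,1}^2 .
\end{equation}

Suppose $s\geq j^2$. Taking $x=s$ gives $\alpha\leq2\pi b(s)+s(A-\pi)$. Hence $\lambda_2<s$, by \eqref{key} and monotonicity in the Robin parameter.

Suppose $s<j^2$. Use the trial function $U_{j^2}=ae^{i\theta}$ in Lemma~\ref{center}. Its energy is $\pi j^2-2\pi$, and $\int_\D a^2\rho>A$ by Lemma~\ref{radial}(ii). Thus \eqref{tangent} with $x=j^2$ yields
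\[
\lambda_2A<\pi j^2-2\pi+\alpha\leq\pi j^2+\pi m(\Lambda-j^2)\leq\pi s+\pi m(\Lambda-s)=sA,
\]
where the last inequality uses $m>1$. \qed

\section{\bf Proof of Theorem~\ref{sharp}}

A rapidly oscillating boundary acts in the limit like a variable Robin coefficient. Bucur and Nahon \cite{BN21} used this effect to prove instability of Weinstock's inequality. We need only a simple case.

\begin{lemma}[Corrugation]\label{corrugation}
Let $\Omega\supset\D$ be a Jordan--Lipschitz domain that coincides with $\D$ near each point of a relatively open set $\Gamma\subset\partial\D$. Let $\varphi\geq0$ be smooth with compact support in $\Gamma$. Put $\omega=\sqrt{1+\varphi^2}$ on $\Gamma$ and $\omega=1$ on the rest of $\partial\Omega$. Then there are Jordan--Lipschitz domains $\Omega_n$ with
\[
A(\Omega_n)\to A(\Omega),\qquad A_*(\Omega_n)\to A_*(\Omega),\qquad L(\Omega_n)\to\int_{\partial\Omega}\omega\,ds,
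\]
such that $\lambda_2(\Omega_n;\gamma_n)\to\lambda_2(\Omega;\gamma\omega)$ whenever $\gamma_n\to\gamma\in\mathbb R$.
\end{lemma}

\begin{proof}
Replace $\Gamma$ by the curve $r=1-\varphi(\theta)\operatorname{dist}(\theta,\frac{2\pi}n\mathbb Z)$. The resulting domains lie in $\Omega$ and eventually contain each compact subset, so that $A$ and $A_*$ converge.

A piecewise linear radial stretch in a layer of width $O(1/n)$ maps $\Omega$ onto $\Omega_n$, with uniformly bounded bi-Lipschitz constants. Pull back the Rayleigh quotient by this map. The interior coefficients are uniformly elliptic and bounded, and agree with the Euclidean ones outside the layer. The boundary Jacobian tends to $\omega$ in $L^\infty$.

Using the first two eigenfunctions of the limit problem as trial functions gives $\limsup\lambda_2(\Omega_n;\gamma_n)\leq\lambda_2(\Omega;\gamma\omega)$. By the trace inequality, the first two pulled-back eigenfunctions are then bounded in $H^1(\Omega)$. Along a subsequence they converge weakly in $H^1$, and strongly in $L^2(\Omega)$ and $L^2(\partial\Omega)$, to an orthonormal pair. Lower semicontinuity of the Dirichlet integral on compact subsets and the minimax principle give the matching lower bound.
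\end{proof}

\subsection*{Part (i)} Let $s=\Lambda(\alpha)$, $b=\alpha/2\pi>0$ and $S=\pi(\varrho-1)$. Attach a thin tail to the disk:
\[
\Omega^\delta=\D\cup\big((0,S/2\delta)\times(-\delta,\delta)\big).
\]
As $\delta\to0$, the area tends to $\pi+S$. Also $A_*\to\pi$. Indeed, $\lambda_1^\Dir(\Omega^\delta)\leq j^2$, and the normalized ground states have mass $O(\delta^2)$ in $\{x_1>1\}$. So a subsequence of them converges, weakly in $H^1$ and strongly in $L^2$, to a function in $H^1_0(\D)$.

Put $\gamma=s\delta$. On the circular part of the boundary choose $\omega$ as in Lemma~\ref{corrugation}, with $\gamma\omega\leq b$ and $\gamma\omega\to b$ almost everywhere. Then
\[
\gamma\int_{\partial\Omega^\delta}\omega\,ds\to2\pi b+sS=\alpha+sS .
\]
Insert a Neumann condition along the arc where the tail meets $\D$, which can only lower the eigenvalues. The second eigenvalue of the disk part tends to $\lambda_2(\D;b)=s$, by the compactness argument above. The tail is a union of vertical segments of length at most $\delta$, each with Robin parameter $\gamma$ at one end. Its first eigenvalue is therefore at least $x^2$, where $x$ is the least positive root of $x\tan(x\delta)=s\delta$. Since $x^2\to s$, we conclude
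\[
\liminf_{\delta\to0}\lambda_2(\Omega^\delta;\gamma\omega)\geq s .
\]

Lemma~\ref{corrugation} and a diagonal choice now produce domains with
\[
A\to\pi+S,\qquad A_*\to\pi,\qquad\gamma L\to\alpha+sS,\qquad\liminf\lambda_2(\Omega;\gamma)\geq s .
\]
Multiplying a positive Robin parameter by $1+o(1)$ changes the eigenvalues by a factor $1+o(1)$. Hence $\gamma$ may be replaced in the last relation by $(\alpha+sS)/L$, or by $\widehat\alpha/L$.

\subsection*{Part (ii)} Suppose \eqref{mainineq} holds with a coefficient $t>0$. Let $\Lambda=\Lambda(\alpha)$, take $s<\Lambda$ with $b(s)>0$, and define $S>0$ by $2\pi b(s)+sS=\alpha$. The domains constructed in part (i) for these values of $s$ and $S$ show that $s(\pi+tS)\leq\pi\Lambda$. That is,
\[
t\leq\frac{\Lambda-s}{2(b(\Lambda)-b(s))} .
\]
Letting $s\to\Lambda$ gives $t\leq1/m(\Lambda)=\pi\Lambda'(\alpha)$.

\subsection*{Part (iii)} Write $\Lambda(\alpha)=-k^2$ with $k>0$. The Dirichlet-to-Neumann operator $N$ of $-\Delta+k^2$ on the disk has eigenfunctions $e^{\pm in\theta}$, with strictly increasing eigenvalues $d_n=kI_n'(k)/I_n(k)$. Put $d=d_1=-\alpha/2\pi>1$.

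We first show $d_0+d_2>2d$. The Bessel recurrences give $d_0=k^2/(d+1)$ and $d_2=k^2/(d-1)-2$, and so
\[
d_0+d_2-2d=\frac{2d}{d^2-1}E,\qquad E=k^2-(d+1)(d-d^{-1}).
\]
As a function of $k$, the number $d$ exceeds $1$ and satisfies $kd'=k^2+1-d^2$. Consequently
\[
kE'+(2d-1+d^{-2})E=(d-d^{-1})(1-d^{-2})>0 .
\]
Since $E\to0$ as $k\to0$, it follows that $E>0$ for all $k>0$.

Now let $w=1+2\e\cos\theta+2c\e^2\cos2\theta$ with $c=d/(d-d_0)$. The operator $N-dw$ preserves even and odd functions. At $\e=0$ it has one negative eigenvalue, and its kernel is spanned by $\cos\theta$ and $\sin\theta$. Second order perturbation theory shows that the two zero eigenvalues move to
\[
\e^2\Big(\frac{2d^2}{d-d_0}-\frac{d^2}{d_2-d}-cd\Big)+O(\e^3)\quad\text{and}\quad\e^2\Big(cd-\frac{d^2}{d_2-d}\Big)+O(\e^3).
\]
Both leading coefficients equal $d^2\big((d-d_0)^{-1}-(d_2-d)^{-1}\big)$, which is positive. For small $\e\neq0$, the form $\int_\D(|\nabla V|^2+k^2V^2)-d\int_{\partial\D}wV^2$ is therefore positive definite on a subspace of codimension one. Thus $\lambda_2(\D;-dw)>-k^2$.

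Apply Lemma~\ref{corrugation} to $\Omega=\D$ with $\omega=2w$. The resulting domains have $A\to\pi$, $A_*\to\pi$ and $L\to4\pi$, while $\lambda_2(\Omega_n;\alpha/L)\to\lambda_2(\D;-dw)>\Lambda(\alpha)$. Hence \eqref{mainineq} fails for every fixed coefficient. \qed

\section{\bf Proof of Corollaries~\ref{radius} and~\ref{stability}}

P\'olya and Szeg\H{o} \cite[\S5.8]{PS51} proved that $\lambda_1^\Dir(\Omega)|f'(0)|^2\leq j^2$. Thus
\[
\pi|f'(0)|^2\leq A_*\leq A_*+t(\alpha)(A-A_*).
\]
Corollary~\ref{radius} follows from Theorem~\ref{main}, because $\Lambda(\alpha)\geq0$.

Brasco, De Philippis and Velichkov \cite{BDV15} proved that $\lambda_1^\Dir(\Omega)A-\pi j^2\geq c_1\mathcal A(\Omega)^2$ for an absolute constant $c_1>0$. Since $\mathcal A\leq2$, the number $\delta=1-A_*/A\in[0,1)$ satisfies $\delta\geq c_2\mathcal A^2$ with $c_2>0$ absolute. Writing $t=t(\alpha)\in(1,t(\alpha_0)]$, we find from Theorem~\ref{main} that
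\[
\lambda_2(\Omega;\alpha/L)\,A\leq\frac{\pi\Lambda(\alpha)}{1+(t-1)\delta}\leq\pi\Lambda(\alpha)\Big(1-\frac{t-1}{t}\,\delta\Big),
\]
which proves Corollary~\ref{stability}. \qed

\end{document}
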